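\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\tr}{\pitchfork}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title[real enumerative geometry and the implicit function theorem]
{Real enumerative geometry and the\\ implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The solutions to an enumerative problem with real conditions need not be
real. The problem is {\em fully real} if, for some choice of real
conditions, all solutions are real and have multiplicity one.
Sottile~\cite[Theorem 6.1]{source} proved this for five Schubert
conditions on a flag variety, provided three of them are special.
We give a short proof which permits any number of special conditions.

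The argument in~\cite{source}, summarized in~\cite{survey}, degenerates
intersections to sums of Schubert varieties. It uses Chow varieties, a real
form of Borel's fixed point theorem, and curve selection.
Sottile later developed an induction, suggested by the homotopies
of~\cite{HSS}, which adds one condition at a time. He applied it to special
conditions on Grassmannians~\cite{special} and to conditions of codimension
one on flag varieties~\cite{unreal,transversality}. It requires identifying
the scheme-theoretic limit of a family of intersections and showing that
this limit is generically reduced.
All Schubert problems on Grassmannians are fully real, by Vakil's work on
the geometric Littlewood--Richardson rule~\cite{Vakil} and again by the
theorem of Mukhin, Tarasov, and Varchenko~\cite{MTV}. Those results do not
treat general flag varieties.

We form no limit of cycles or schemes. The number of complex solutions is
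known from cohomology, so it is enough to construct that many real ones,
and this can be done one solution at a time. Each comes from an equation
$$
y\ =\ t^b f(t^a g(y))
$$
in an affine chart. At $t=0$ the equation reads $y=0$, and the implicit
function theorem solves it for small $t$.

The order of our induction is that of~\cite{special,unreal}, and our
one-parameter group is the one used for divisors in~\cite{transversality}.
The local step is a linear case of the inclination lemma of
Palis~\cite{Palis}, known in Morse theory as the gluing of broken
trajectories~\cite{Schwarz}. Our contribution is to put this step in place
of the degeneration. The other ingredients are Kleiman's theorem, duality
for Schubert classes, and the Pieri formula. These are statements about
complex varieties, and~\cite{source} uses them as well.

Section 2 recalls this background and Section 3 proves the theorem.
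Sections 4 and 5 deduce the other reality theorems announced in the
introduction of~\cite{source}, which concern $\Fl_{0,1}\PP^n$,
$\Fl_{1,n-2}\PP^n$, and rational normal curves. We neither use nor reprove
the results of that paper on effective algebraic equivalence.

\section{Enumerative problems in flag varieties}

\subsection{Conventions}
Let $X$ be the variety of flags $E_1\subset\cdots\subset E_\ell=\C^N$ of
subspaces of given dimensions. Subvarieties are reduced, locally closed, of
pure dimension, and defined over $\R$. The manifold $X(\R)$ has its
classical topology, and submanifolds need not be closed.

Subvarieties or submanifolds $Z_1,\ldots,Z_s$ are {\em transverse} at a
common point if each is smooth there and their conormal spaces are
independent. At a smooth real point of a subvariety, its real locus is a
manifold whose complexified tangent space is that of the subvariety.
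Write
$$
Z_1\tr\cdots\tr Z_s
$$
for the set of {\em real} common points at which the $Z_i$ are transverse.
This is a possibly empty submanifold of $X(\R)$ of codimension
$\sum\codim Z_i$, whose conormal spaces are the sums of those of the $Z_i$.
Hence the operation $\tr$ is associative.

\subsection{Fully real problems}\label{sec:real}
Kleiman's theorem~\cite{Kleiman} states that a general $GL_N\C$-translate
of a smooth subvariety of $X$ is transverse to a given smooth subvariety at
all common points. In particular, the two are disjoint if their
codimensions sum to more than $\dim X$. The same holds for several
subvarieties translated independently. We apply this to singular varieties
by cutting them into smooth pieces. A nonempty open subset of
$(GL_N\R)^s$ is Zariski dense, so general translations may be taken real
and arbitrarily close to the identity.

Closed subvarieties $Z_1,\ldots,Z_s$ whose codimensions sum to $\dim X$
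give an {\em enumerative problem} of {\em degree}
$d=\int[Z_1]\cdots[Z_s]$. Their general translates meet transversally in
exactly $d$ complex points. The problem is {\em fully real} if some real
translates meet transversally with only real points in common.
A sufficient condition is
\begin{equation}\label{eq:criterion}
\#(Z_1\tr\cdots\tr Z_s)\ \geq\ d.
\end{equation}
Indeed, $d$ such points persist under all small real translations, and for
a general one they exhaust the intersection. This also shows that the
translates exhibiting full reality may be chosen general.

\subsection{Schubert cells}\label{sec:cells}
See~\cite{Brion,Fulton} for the following standard facts.
Let $e_1,\ldots,e_N$ be the standard basis of $\C^N$, and let $u,v,w$
denote coordinate flags in $X$. The orbits of $w$ under the upper and lower
triangular groups are the {\em Schubert cells} $C_w$ and $C^w$, with
closures $X_w$ and $X^w$. Set $|w|:=\dim C_w=\codim C^w$. Each of the two
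families of cells partitions $X$, and the boundary of a cell is a union of
smaller cells. A Schubert variety of a real flag is a real translate of
some $X_u$, and also of some $X^v$.

The cells $C_u$ and $C^v$ are transverse at all common points, since every
matrix is the sum of an upper and a lower triangular one. The classes
$[X_w]$ and $[X^w]$ form dual bases of cohomology. Thus, if $\alpha$ has
dimension $m$ and $\beta$ has codimension $m$, then
\begin{equation}\label{eq:duality}
\int\alpha\beta\ =\
\sum_{|w|=m}\Bigl(\int\alpha\,[X^w]\Bigr)\Bigl(\int[X_w]\,\beta\Bigr).
\end{equation}

Given $w$, let $h(i)$ be the index of the first subspace of $w$ containing
$e_i$. In the standard affine chart centered at $w$, the subspace $E_k$ is
spanned by the vectors
$$
e_j+\sum_{i\,:\,h(i)>h(j)}z_{ij}e_i,\qquad h(j)\leq k.
$$
Divide the coordinates into $x=(z_{ij})_{i<j}$ and $y=(z_{ij})_{i>j}$.
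The matrix $\lambda(t):=\operatorname{diag}(t,t^2,\ldots,t^N)$ preserves
every cell and multiplies $z_{ij}$ by $t^{i-j}$. In this chart,
\begin{equation}\label{eq:chart}
C_w=\{y=0\},\qquad C^w=\{x=0\},\qquad
\lambda(t)(x,y)=(t^{-a}x,\,t^by),
\end{equation}
where $t^a$ and $t^b$ are diagonal matrices whose diagonal entries are
positive integer powers of $t$.

\subsection{Special Schubert varieties}\label{sec:special}
Let $Y$ be a general real translate of a closed subvariety, and suppose
$|u|-|v|=\codim Y$. The complement of $C_u\cap C^v$ in $X_u\cap X^v$ is a
union of intersections of opposite cells, each of dimension less than
$\codim Y$. By Kleiman's theorem, $Y$ misses this complement and is
transverse to $C_u\cap C^v$. So $C_u$, $Y$, and $C^v$ meet transversally in
exactly $\int[X_u][Y][X^v]$ complex points. Call $Y$ {\em split} if these
points are real for all such $u$ and $v$, so that
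\begin{equation}\label{eq:split}
\#(C_u\tr Y\tr C^v)\ =\ \int[X_u][Y][X^v].
\end{equation}

A {\em special} Schubert variety is one of the form $\{E_k\cap L\neq0\}$ or
$\{E_k+L\neq\C^N\}$, for a subspace $L$. By the Pieri
formula~\cite{LS,pieri}, the product of a special Schubert class and any
Schubert class is a sum of distinct Schubert classes. (The formula for
complete flags implies it for $X$, since pullback is injective and takes
Schubert classes to Schubert classes.) For special $Y$, each intersection
above therefore has at most one point. As noted in~\cite{source}, that
point is real, since complex conjugation preserves the intersection.
Thus {\em a general real translate of a special Schubert variety is split}.

\section{Pieri-type enumerative problems}

\subsection{Theorem}\label{thm:main}
{\em In a flag variety, every enumerative problem given by two Schubert
varieties and any number of split subvarieties is fully real. In
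particular, a problem given by Schubert varieties is fully real if at most
two of them fail to be special.}\medskip

The case of five Schubert varieties is Theorem 6.1 of~\cite{source}.
The following lemma supplies the real solutions.

\subsection{Lemma}\label{lem:glue}
{\em Let $A$ and $B$ be submanifolds of $X(\R)$ with $\dim A=\codim B=m$.
For each $w$ with $|w|=m$, let $P_w\subset A\tr C^w$ and
$Q_w\subset C_w\tr B$ be finite sets. Then, for all sufficiently small
$t>0$,
$$
\#(\lambda(t)A\tr B)\ \geq\ \sum_{|w|=m}\#P_w\cdot\#Q_w.
$$}

\noindent{\bf Proof:}
Take $p\in P_w$ and $q\in Q_w$, and work in the chart~\eqref{eq:chart}.
By transversality, $A$ is a graph $y=f(x)$ near $p$ and $B$ is a graph
$x=g(y)$ near $q$. Here $f$ and $g$ are smooth near $0$, with $p=(0,f(0))$
and $q=(g(0),0)$. The map $\lambda(t)$ carries the graph of $f$ to that of
$f_t(x):=t^bf(t^ax)$. So the point $(g(y),y)$ of $B$ lies on $\lambda(t)A$
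whenever $t>0$ and
$$
\Phi(t,y)\ :=\ y-t^bf(t^ag(y))\ =\ 0.
$$
The function $\Phi$ is smooth near $(0,0)$, and $\Phi(0,y)=y$. For small
$t$, the implicit function theorem gives a real solution $y(t)$, tending to
$0$ with $t$, at which $\partial\Phi/\partial y=I-Df_t\,Dg$ is invertible.

Set $z(t):=(g(y(t)),y(t))$. A vector $(\xi,\eta)$ tangent to both
$\lambda(t)A$ and $B$ at $z(t)$ satisfies $\eta=Df_t\,\xi$ and
$\xi=Dg\,\eta$. Then $(I-Df_t\,Dg)\eta=0$, so the vector is zero.
Hence $z(t)\in\lambda(t)A\tr B$. Finally, as $t\to0$,
$$
z(t)\to q\qquad\mbox{and}\qquad
\lambda(t)^{-1}z(t)=\bigl(t^ag(y(t)),\,f(t^ag(y(t)))\bigr)\to p.
$$
Since $q$ determines $w$, the finitely many triples $(w,p,q)$ give distinct
points once $t$ is small.
\QED

\subsection{Proof of Theorem~\ref{thm:main}}
Let $Y_1,\ldots,Y_r$ be split. We show by induction on $r$ that they have
real translates $Y'_1,\ldots,Y'_r$ such that
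\begin{equation}\label{eq:induction}
\#(C_u\tr Y'_1\tr\cdots\tr Y'_r\tr C^v)\ \geq\
\int[X_u][Y_1]\cdots[Y_r][X^v]
\end{equation}
for all $u,v$ with $|u|-|v|=\sum\codim Y_i$. As cells are open in their
closures, the theorem then follows from~\eqref{eq:criterion}.

When $r=0$, the right side is $0$ unless $u=v$. In that case it is $1$, and
$u\in C_u\tr C^u$.

For $r>0$, choose $Y'_2,\ldots,Y'_r$ by induction. Given $u$ and $v$, set
$$
A\ :=\ C_u\tr Y_1\qquad\mbox{and}\qquad
B\ :=\ Y'_2\tr\cdots\tr Y'_r\tr C^v,
$$
and let $\alpha:=[X_u][Y_1]$ and $\beta:=[Y_2]\cdots[Y_r][X^v]$.
Suppose $|w|=|u|-\codim Y_1$. Then $A\tr C^w$ has $\int\alpha\,[X^w]$
points by~\eqref{eq:split}, and $C_w\tr B$ has at least
$\int[X_w]\,\beta$ points by induction. By Lemma~\ref{lem:glue}
and~\eqref{eq:duality}, the set
$$
\lambda(t)A\tr B\ =\ C_u\tr\lambda(t)Y_1\tr Y'_2\tr\cdots\tr Y'_r\tr C^v
$$
has at least $\int\alpha\beta$ points for all small $t>0$. There are
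finitely many pairs $(u,v)$, so one $t$ serves for all of them, and
$Y'_1:=\lambda(t)Y_1$ satisfies~\eqref{eq:induction}.
\QED

\section{Schubert-type enumerative problems in $\Fl_{0,1}\PP^n$ and
$\Fl_{1,n-2}\PP^n$}

Let $\G_i\PP^n$ be the Grassmannian of $i$-planes in $\PP^n$, and
$\Fl_{i,j}\PP^n$ the variety of flags consisting of an $i$-plane in a
$j$-plane. The next statement comprises Theorems 8.4 and 9.1
of~\cite{source}. Their proofs there rest on the degenerations
of~\cite{lines}, which we do not need.

\subsection{Theorem}
{\em Enumerative problems of the following two kinds are fully real: those
given by Schubert varieties of $\Fl_{0,1}\PP^n$, and those given by
pullbacks to $\Fl_{1,n-2}\PP^n$ of Schubert varieties of $\G_1\PP^n$ and
$\G_{n-2}\PP^n$.}\medskip

\noindent{\bf Proof:}
A Schubert condition on a line $l$ has the form ``$l$ meets $F$ and
$l\subset P$'', for linear subspaces $F\subsetneq P$ of $\PP^n$. A Schubert
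condition on a flag $q\in l$ has either this form or the form ``$q\in F$
and $l\subset P$''. Let $c=\codim P$. For general hyperplanes
$H_1,\ldots,H_c$ and a general subspace $L$ of dimension $\dim F+c$,
consider the conditions
$$
l\subset H_1,\quad\ldots,\quad l\subset H_c,\quad\mbox{and}\quad
l\cap L\neq\emptyset\ \ (\mbox{respectively, }q\in L).
$$
Each is special. Together they are equivalent to a condition of the
original type, given by $P'=H_1\cap\cdots\cap H_c$ and $F'=L\cap P'$.
Their codimensions sum to its codimension, which is $n-1-\dim F+c$
(respectively, $n-\dim F+c$). Projective duality exchanges the two forms of
special condition, so Schubert conditions on $(n-2)$-planes decompose in
the same way.

Make this replacement for every condition of the problem. By
Theorem~\ref{thm:main} and \S\ref{sec:real}, there are general real
subspaces for which the resulting special Schubert varieties meet
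transversally, and only in real points. Regrouping them gives real Schubert
varieties of the original types with the same intersection. At each point
of it, each of these varieties is a transverse intersection of the members
of its group. It is thus smooth there, with conormal space the sum of
theirs, and the regrouped intersection is transverse.
\QED

\section{$(n-2)$-planes meeting rational normal curves}

Split subvarieties need not be Schubert varieties. An example gives
Theorem 11.1 of~\cite{source} without degenerating the curves.

\subsection{Theorem}
{\em For $n\geq2$, the problem of finding the $(n-2)$-planes incident to
$2n-2$ rational normal curves in $\PP^n$ is fully real. Its degree is
$\binom{2n-2}{n-1}n^{2n-3}$.}\medskip

\noindent{\bf Proof:}
Real binary forms of degree $n$ with $n$ distinct real roots make up a
nonempty open set, which therefore contains a basis $p_0,\ldots,p_n$ of all
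such forms. Let $\Gamma$ be the rational normal curve
$[z_0:\cdots:z_n]=[p_0:\cdots:p_n]$, and let $Y\subset X:=\G_{n-2}\PP^n$ be
the hypersurface of planes meeting $\Gamma$. After a small general real
translation, the $p_i$ still have only real roots, no two have a common
root, and $Y$ is general in the sense of \S\ref{sec:special}.

When $|u|-|v|=1$, the intersection $X_u\cap X^v$ is empty or is a
coordinate pencil, consisting of the planes
$$
\{z_i=0,\ \mu z_j=\nu z_{j+1}\},\qquad[\mu:\nu]\in\PP^1,
$$
for some $j$ and some $i\notin\{j,j+1\}$. If such a plane meets $\Gamma$,
it does so at a root $s$ of $p_i$. Then $[\mu:\nu]=[p_{j+1}(s):p_j(s)]$ is
real. Thus $Y$ is split, and Theorem~\ref{thm:main} applies to $2n-2$
copies of $Y$, with both Schubert varieties equal to $X$.

A general pencil of $(n-2)$-planes sweeps out a hyperplane meeting $\Gamma$
in $n$ points, which lie on distinct members of the pencil. So $[Y]$ is $n$
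times the Pl\"ucker hyperplane class. The Pl\"ucker degree of $X$ is the
Catalan number $\frac1n\binom{2n-2}{n-1}$ (see~\cite{Fulton}), and
multiplying by $n^{2n-2}$ gives the degree of the problem.
\QED

\end{document}
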